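\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem*{informal}{Informal Theorem}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\seq}{\mathrm{seq}}
\newcommand{\hx}{\hat{x}}

\title{Fast Convergence from One Regret Inequality\\ in Network Zero-Sum Extensive Form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Piliouras, Ratliff, Sim and Skoulakis showed that \emph{Optimistic Gradient Ascent} (OGA) approaches the Nash Equilibria of a network zero-sum extensive form game at rate $O(1/T)$ on average and geometrically in the last iterate. We give a short, self-contained proof of both results. The update rule is needed only to derive the standard one-step regret inequality. The right-hand side of that inequality is affine in the comparator, and its slope is controlled by its value at an equilibrium. This observation replaces the separate residual estimate of earlier analyses. The only other ingredient is an error bound that can be checked at finitely many points.
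\end{abstract}

\section{Introduction}

\emph{Extensive Form Games} (EFGs) describe sequential play under imperfect information. In a \emph{Network Zero-Sum EFG}, agents occupy the nodes of a graph, every edge carries a two-player EFG, and the payoffs cancel when summed over the whole network. Piliouras, Ratliff, Sim and Skoulakis~\cite{PRSS} proved that agents who run OGA in such a game converge quickly to equilibrium.

Their time-average result is a regret calculation. Their last-iterate result takes much more work. Following Wei, Lee, Zhang and Luo~\cite{WLZL}, it combines three estimates:
\begin{enumerate}
\item[(i)] a one-step regret inequality;
\item[(ii)] a residual estimate, drawn again from the update rule, showing that short steps force near-stationarity;
\item[(iii)] saddle-point metric subregularity, proved by analyzing the normal cones of the equilibrium set.
\end{enumerate}

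\begin{question*}
Does the regret inequality already contain everything about OGA that is needed for geometric convergence?
\end{question*}

We show that it does, and obtain an elementary proof of the main result of~\cite{PRSS}.

\begin{informal}
In every network zero-sum EFG, OGA with a small constant step size has time averages that are $O(1/T)$-Nash Equilibria, and its iterates converge geometrically to a Nash Equilibrium.
\end{informal}

\textbf{Our Contributions.}
The main simplification is that estimate (ii) disappears. The regret inequality holds for every comparator $y$, and its right-hand side is an affine function of $y$. If this function has value $\Delta$ at an equilibrium, the inequality itself bounds its slope by $4\sqrt\Delta$. The function is therefore $O(\sqrt\Delta)$ at every comparator, including a best response. Thus a round that makes little progress is a round in which no agent has much to gain by deviating.

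Since this controls the agents' gains directly, a vertex argument can stand in for (iii), and we need no normal cones, tight constraints or multipliers. We also dispense with the auxiliary two-player game of~\cite{PRSS}, and we replace its agent-by-agent proof of antisymmetry by an evaluation at a midpoint. We assume only textbook facts about polytopes and Euclidean projections; even the existence of an equilibrium comes out of the proof.

No strength is lost. We allow multiple equilibria and every step size allowed in~\cite{PRSS}, and we obtain the same rate $(1+\Omega(\eta^2))^{-t}$. The initialization of OGA is not fully specified in~\cite{PRSS}, so we treat arbitrary initial vectors and match the statements in Appendix~\ref{s:init}.

\medskip
\textbf{Related Work.}
Both of our lemmas are known, and we include their proofs. Lemma~\ref{l:regret} is the standard inequality for optimistic methods, going back to Popov~\cite{Popov} and to Rakhlin and Sridharan~\cite{RS}. Up to constants it is Lemma~1 of~\cite{WLZL}, and our potential is the one used there with a different weight. Lemma~\ref{l:error} is a case of Hoffman's bound~\cite{Hoffman}, and its proof adapts the extreme-point argument of Gilpin, Pe\~na and Sandholm~\cite{GPS} for two-player games. Inserting either of these into~\cite{WLZL} gives the shortest earlier route that we know. That route shortens (iii) but still needs (ii). The antisymmetry of network zero-sum games is due to Cai and Daskalakis~\cite{CD}.

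Tseng~\cite{Tseng} derived linear rates for the extragradient method from error bounds. Anagnostides, Panageas, Farina and Sandholm~\cite{APFS} used regret bounds to control the path length of optimistic methods in a class containing zero-sum polymatrix games, obtaining sublinear rates. Closest in spirit to our argument are the analyses of primal-dual methods by Fercoq~\cite{Fercoq} and by Applegate, Hinder, Lu and Lubin~\cite{AHLL}. They also exploit comparators away from the solution set, through a smoothed gap in the first case and a normalized gap with restarts in the second. Here the ordinary gap suffices.

\section{Preliminaries}

All vector norms are Euclidean, and $\norm{A}$ is the operator norm. Let $\Pi$ be the projection onto a nonempty compact convex set $\X$. The map $\Pi$ is $1$-Lipschitz, and a point $w^+\in\X$ equals $\Pi(w+h)$ exactly when $\ip{w+h-w^+,\,y-w^+}\le0$ for all $y\in\X$. Expanding squares, this condition reads
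\begin{equation}\label{eq:proj}
2\ip{h,\,y-w^+}\le\norm{w-y}^2-\norm{w^+-y}^2-\norm{w^+-w}^2\qquad\text{for all }y\in\X.
\end{equation}
We also use that a polytope is the convex hull of its finitely many vertices, and that the distance to a convex set is a convex function.

\section{Our Setting}

\subsection{Network Zero-Sum Extensive Form Games}

We recall the model of~\cite{PRSS}. The agents are the nodes of a finite graph $(V,E)$. Each edge carries a finite two-player EFG, possibly with chance moves. The decision states of agent $u$ are partitioned into information sets, which may span several edges. A \emph{behavioral plan} $\sigma_u$ gives a distribution $\sigma_u(I,\cdot)$ over the actions at each information set $I$. It is \emph{pure} if all these distributions are point masses. The payoff $U_u(\sigma)$ is the sum of $u$'s expected payoffs on her edges.

For a state $h$, let $\seq_u(h)$ list the pairs (information set, action) of $u$ on the path leading to $h$. As in~\cite{PRSS}, games are assumed \emph{consistent}: all states of an information set $I$ of $u$ have the same list $\seq_u(I)$, whichever edge they lie on. In particular, no path visits an information set twice.

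\begin{definition}
The game is \textbf{zero-sum} if $\sum_{u\in V}U_u(\sigma)=0$ for every profile $\sigma$ of pure plans.
\end{definition}

\subsection{The Sequence Form}

Consider nonnegative weights $r$ on the lists of agent $u$ such that
\[
r(\varnothing)=1,\qquad \sum_\alpha r\big(\seq_u(I),(I,\alpha)\big)=r\big(\seq_u(I)\big)\quad\text{for every }I.
\]
The \emph{treeplex} $\X_u$ is the polytope of vectors $x_u(h)=r(\seq_u(h))$, where $h$ ranges over the decision states of $u$ and the terminal states of her edges. A behavioral plan yields such weights by multiplying its probabilities along each list. Conversely, all weights arise in this way: let $\sigma_u(I,\alpha)$ be the ratio of $r(\seq_u(I),(I,\alpha))$ to $r(\seq_u(I))$, and choose $\sigma_u(I,\cdot)$ arbitrarily if the latter is zero.

For each terminal state $z$ of the edge $(u,v)$, let $A^{uv}_{zz}$ be $u$'s payoff at $z$ times the product of the chance probabilities leading to $z$. All other entries are zero, and $A^{uv}=0$ for non-edges. Then $U_u(\sigma)=\sum_v x_u^\top A^{uv}x_v$. Put $\X=\prod_u\X_u$ and let $A$ be the matrix with blocks $A^{uv}$; this is $-R$ in the notation of~\cite{PRSS}. Let $D$ be the diameter of $\X$ and $L=\norm A$. We assume $L>0$, since otherwise every profile is an equilibrium.

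Because no path repeats an information set, $\sum_uU_u$ is affine in each distribution $\sigma_u(I,\cdot)$ separately. It vanishes on pure plans, hence on all plans. So $x^\top Ax=0$ on $\X$, and using this at $x$, $y$ and $(x+y)/2$ gives
\begin{equation}\label{eq:skew}
y^\top Ax=-x^\top Ay\qquad\text{for all }x,y\in\X.
\end{equation}

\begin{definition}
The \textbf{gap} of $x\in\X$ is the sum of the agents' best unilateral gains:
\[
\Gap(x):=\sum_{u\in V}\max_{y_u\in\X_u}(y_u-x_u)^\top\sum_vA^{uv}x_v=\max_{y\in\X}y^\top Ax.
\]
\end{definition}
Every summand is nonnegative. Hence $x$ is a $\Gap(x)$-Nash Equilibrium, and the set of Nash Equilibria is $\X^*=\{x\in\X:\Gap(x)\le0\}$. This set is closed and convex, as $\Gap$ is continuous and convex.

\section{Our Convergence Results}

In OGA, each agent takes projected steps in her own treeplex along her payoff gradient $\sum_vA^{uv}x_v$. Projection onto a product acts factor by factor, so from initial vectors $x^0,\hx^1\in\X$ the joint dynamics are
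\begin{equation}\label{eq:oga}
x^t=\Pi(\hx^t+\eta Ax^{t-1}),\qquad \hx^{t+1}=\Pi(\hx^t+\eta Ax^t),\qquad t\ge1.
\end{equation}
Throughout, the game is zero-sum and $0<\eta\le1/(\sqrt8\,L)$. This covers the range $\eta\le\min\{1/(8L^2),1\}$ of~\cite{PRSS}, since multiplying those two bounds gives $\eta^2\le1/(8L^2)$.

\begin{theorem}\label{t:average}
The average $\bar x^T=\frac1T\sum_{t=1}^Tx^t$ satisfies $\Gap(\bar x^T)\le D^2/(\eta T)$. In particular, $\X^*$ is nonempty.
\end{theorem}

\begin{theorem}\label{t:last}
There is a constant $\kappa\in(0,L^2]$, depending only on the game, such that for all $t\ge1$,
\[
\dist^2(x^t,\X^*)\le3\Big(\dist^2(\hx^1,\X^*)+\tfrac12\norm{\hx^1-x^0}^2\Big)(1+\kappa\eta^2)^{-t}.
\]
Moreover, $x^t$ converges geometrically to a single Nash Equilibrium.
\end{theorem}

For the usual start $\hx^1=x^0$, the bound is $3\,\dist^2(\hx^1,\X^*)(1+\kappa\eta^2)^{-t}$.

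The proofs rest on one lemma about the algorithm and one about the game. Write
\[
a_t=\norm{x^t-\hx^t},\qquad b_t=\norm{\hx^{t+1}-x^t},\qquad E_t(y)=\norm{\hx^t-y}^2+\tfrac12b_{t-1}^2,
\]
and note that $0\le E_t(y)\le2D^2$ for $y\in\X$.

\begin{lemma}\label{l:regret}
For all $t\ge1$ and $y\in\X$,
\[
2\eta\,y^\top Ax^t+\tfrac12(a_t^2+b_t^2)\le E_t(y)-E_{t+1}(y).
\]
\end{lemma}

\begin{lemma}\label{l:error}
There is a game-dependent constant $K>0$ such that $\dist(x,\X^*)\le K\,\Gap(x)$ for all $x\in\X$.
\end{lemma}

Summing Lemma~\ref{l:regret} over time gives Theorem~\ref{t:average}. For Theorem~\ref{t:last} we stay within a single round and let $\Delta$ be the drop in $E$ at the nearest equilibrium. Moving the comparator from that equilibrium to a best response gives $\eta\,\Gap(x^t)\le3D\sqrt\Delta$. By Lemma~\ref{l:error}, the drop is then at least a fixed fraction of what remains. Complete proofs are in Appendix~\ref{s:proofs}.

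\section{Conclusion}

Both convergence guarantees for OGA in network zero-sum EFGs follow from the same regret inequality. The argument uses only that $\X$ is a polytope on which $x^\top Ax$ vanishes, and it applies to any pair of sequences in $\X$ satisfying Lemma~\ref{l:regret}. As in earlier work, the rate depends on an error-bound constant of the game, which we have not tried to estimate.

\appendix
\section{Omitted Proofs}\label{s:proofs}

\subsection{Proof of Lemma~\ref{l:regret}}
Apply \eqref{eq:proj} to the two updates in \eqref{eq:oga}, with comparators $\hx^{t+1}$ and $y$ respectively:
\begin{align*}
2\eta\ip{Ax^{t-1},\,\hx^{t+1}-x^t}&\le\norm{\hx^t-\hx^{t+1}}^2-b_t^2-a_t^2,\\
2\eta\ip{Ax^t,\,y-\hx^{t+1}}&\le\norm{\hx^t-y}^2-\norm{\hx^{t+1}-y}^2-\norm{\hx^t-\hx^{t+1}}^2.
\end{align*}
Let $e=\eta A(x^t-x^{t-1})$. Adding the two lines and using $\ip{Ax^t,x^t}=0$, we get
\[
2\eta\,y^\top Ax^t\le\norm{\hx^t-y}^2-\norm{\hx^{t+1}-y}^2-a_t^2-b_t^2+2\ip{e,\,\hx^{t+1}-x^t}.
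\]
Since $\Pi$ is $1$-Lipschitz, $\norm{\hx^{t+1}-x^t}\le\norm e$. The last term is therefore at most
\[
2\norm e^2\le2\eta^2L^2(a_t+b_{t-1})^2\le\tfrac12(a_t^2+b_{t-1}^2).
\]
Substituting this bound gives the lemma. \qed

\subsection{Proof of Theorem~\ref{t:average}}
Summing Lemma~\ref{l:regret} over $t=1,\dots,T$ gives $2\eta T\,y^\top A\bar x^T\le E_1(y)\le2D^2$. Maximizing over $y$ proves the bound. Letting $T\to\infty$, the continuous function $\Gap$ has infimum $0$ on the compact set $\X$, so $\X^*\ne\varnothing$. \qed

\subsection{Proof of Lemma~\ref{l:error}}
For each vertex $y$ of $\X$, consider its best-response region
\[
B_y=\{x\in\X:\ y^\top Ax\ge(y')^\top Ax\text{ for all vertices }y'\text{ of }\X\}.
\]
These polytopes cover $\X$ and have finitely many vertices in total. Since $\Gap$ is positive outside $\X^*$, we can choose $K>0$ so that $f(x):=\dist(x,\X^*)-K\,\Gap(x)$ is nonpositive at all of these vertices. On each $B_y$ the gap is linear, so $f$ is convex there. Hence $f\le0$ on every $B_y$. \qed

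\subsection{Proof of Theorem~\ref{t:last}}
Define
\[
\Phi_t:=\min_{y\in\X^*}E_t(y)=\dist^2(\hx^t,\X^*)+\tfrac12b_{t-1}^2.
\]
Fix $t$, let $p\in\X^*$ attain this minimum, and put $\Delta=E_t(p)-E_{t+1}(p)$. Then $\Phi_{t+1}\le\Phi_t-\Delta$.

By \eqref{eq:skew}, $p^\top Ax^t=-(x^t)^\top Ap\ge-\Gap(p)=0$. So Lemma~\ref{l:regret} at $y=p$ gives
\begin{equation}\label{eq:steps}
a_t^2+b_t^2\le2\Delta,\qquad\text{and hence}\qquad\norm{\hx^{t+1}-\hx^t}\le a_t+b_t\le2\sqrt\Delta.
\end{equation}
The right-hand side of Lemma~\ref{l:regret} is affine in $y$, with gradient $2(\hx^{t+1}-\hx^t)$. Thus for every $y\in\X$,
\[
2\eta\,y^\top Ax^t\le\Delta+2\ip{\hx^{t+1}-\hx^t,\,y-p}\le\Delta+4D\sqrt\Delta\le6D\sqrt\Delta,
\]
where the last step uses $\Delta\le2D^2$. Maximizing over $y$ gives $\eta\,\Gap(x^t)\le3D\sqrt\Delta$. By the triangle inequality, Lemma~\ref{l:error} and \eqref{eq:steps},
\[
\Phi_{t+1}\le2\,\dist^2(x^t,\X^*)+\tfrac52b_t^2\le\Big(\frac{18K^2D^2}{\eta^2}+5\Big)\Delta\le\frac{\Delta}{\kappa\eta^2},
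\qquad\kappa:=\frac1{18K^2D^2+L^{-2}},
\]
since $5\le1/(\eta L)^2$. Therefore $(1+\kappa\eta^2)\Phi_{t+1}\le\Phi_t$ for every $t\ge1$. By Cauchy--Schwarz,
\[
\dist^2(x^t,\X^*)\le\big(\dist(\hx^{t+1},\X^*)+b_t\big)^2\le3\Phi_{t+1}\le3\Phi_1(1+\kappa\eta^2)^{-t},
\]
which is the stated bound.

Finally, \eqref{eq:steps} gives $a_t+b_t\le2\sqrt{\Phi_t}$, so the step lengths of the path $\hx^1,x^1,\hx^2,x^2,\dots$ are bounded by a decaying geometric sequence. The path therefore converges geometrically, and its limit lies in the closed set $\X^*$. \qed

\section{Constants and Initialization}\label{s:init}

This appendix matches our statements with those printed in~\cite{PRSS}. It is not used in the proofs above.

\medskip
\textbf{Constants.}
The time-average bound $c_1c_2/T$ of~\cite{PRSS} is proved there at $\eta=1/c_1$, and it is Theorem~\ref{t:average} with $c_2=D^2$. The last-iterate bound of~\cite[Theorems 2 and 3]{PRSS} is
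\begin{equation}\label{eq:printed}
\dist^2(x^t,\X^*)\le64\,\dist^2(x^1,\X^*)\Big(1+\min\Big\{\frac{16\eta^2c^2}{81},\frac12\Big\}\Big)^{-t}.
\end{equation}
With $c=\frac94\sqrt\kappa$ the minimum equals $\kappa\eta^2$, because $\kappa\eta^2\le\frac18$. The vector $x^1$ in \eqref{eq:printed} stands for the starting point: the proof in~\cite{PRSS} takes $\hx^1=x^0$, derives the bound with $\hx^1$, and writes $x^1$ in its last line. Theorem~\ref{t:last} gives that bound with $3$ in place of $64$.

\medskip
\textbf{Playing the starting point first.}
Suppose instead that the agents open with $x^1=\hx^1$ and follow \eqref{eq:oga} from the update of $\hx^2$ onward. Then \eqref{eq:printed} holds literally. Let $p$ be the equilibrium nearest to $x^1$, at distance $\delta$. Since $p=\Pi(p+\eta Ap)$, we have $\norm{\hx^2-p}\le(1+\eta L)\delta\le2\delta$, and so $\norm{\hx^2-x^1}\le3\delta$. Theorem~\ref{t:last}, started from the pair $(x^1,\hx^2)$, gives for $t\ge2$
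\[
\dist^2(x^t,\X^*)\le27\delta^2(1+\kappa\eta^2)^{1-t}\le64\delta^2(1+\kappa\eta^2)^{-t}.
\]
The case $t=1$ is immediate.

\medskip
\textbf{Why the starting point must appear.}
If $\hx^1=x^0$ and $x^1$ denotes the first \emph{updated} vector, no bound proportional to $\dist^2(x^1,\X^*)$ holds in general. Take three agents on a triangle, each with one information set and actions $\pm1$, and let $m_u$ be the mean action of agent $u$. Let
\[
U_1=m_1m_2,\qquad U_3=(1+m_3)(m_2-1),\qquad U_2=-U_1-U_3.
\]
Here $\norm{x_u-x_u'}^2=2(m_u-m_u')^2$, so \eqref{eq:oga} is OGA on $[-1,1]^3$ with step $\theta=\eta/2$ and gradient $(m_2,\,-m_1-m_3-1,\,m_2-1)$. For any $0<\theta\le\frac12$, start at $(-\theta^4,\theta^3,-1+\theta^2+\theta^4)$. The first iterate is the equilibrium $(0,0,-1)$. The second is $(-\theta^4,\theta^3,-1)$, at which agent $1$ is not best responding.

\end{document}
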